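\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{{\rm e}}
\newcommand{\CE}{{\cal E}}
\newcommand{\CF}{{\cal F}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CX}{{\cal X}}
\newcommand{\CZ}{{\cal Z}}

\begin{document}

\title{\textbf{Equilibrium fluctuation relations for the KPZ steady state
in a random Lagrangian frame}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Around a non-equilibrium steady state of a finite-dimensional diffusion, the fluctuation-dissipation theorem takes its equilibrium form in the frame of the mean local velocity. The Kardar-Parisi-Zhang (KPZ) equation is a known case where this picture breaks down. We prove that the theorem does hold for that equation if the Lagrangian trajectories are taken to be the random trajectories of the KPZ fixed point. In the same frame we obtain a Jarzynski equality for perturbations of arbitrary strength. We also prove that no non-constant observable with a square-integrable gradient satisfies the equilibrium relation, whatever its time dependence.
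\end{abstract}

\section{Introduction}

The fluctuation-dissipation theorem (FDT) expresses the linear response of an equilibrium system through its spontaneous fluctuations \cite{Kubo}. Take unit temperature and replace the Hamiltonian $H$ by $H-c_sO$. The response $R(t,s)$ of an observable $f$ at time $t$ to the amplitude $c_s$ is then $\partial_sC(t,s)$, where $C$ is the correlation of $f$ at time $t$ with $O$ at time $s<t$. In a non-equilibrium steady state (NESS) this identity acquires extra terms or involves other conjugate variables \cite{BMW,PJP,SeSp}. Chetrite, Falkovich and Gaw\c{e}dzki \cite{CFG}, following an idea of Speck and Seifert \cite{SpSe}, found that for Langevin dynamics the extra term is an effect of the frame. If $O$ is frozen in the flow of the mean local velocity $\nu_0$,
\begin{equation}
\partial_sO_s+\nu_0\cdot\nabla O_s=0\,,\label{adv}
\end{equation}
then the corresponding Lagrangian-frame functions obey
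\begin{equation}
R_L(t,s)=\partial_sC_L(t,s)\,.\label{FDT}
\end{equation}
Chetrite and Gaw\c{e}dzki \cite{CG} extended this to general finite-dimensional diffusions and traced it to detailed balance in the moving frame. They also pointed out, in Sec.~6 of \cite{CG}, that the one-dimensional KPZ equation has no Lagrangian picture.

That equation \cite{KPZ} is the subject of this paper. It reads
\begin{equation}
\partial_th=\Gamma\,\partial_x^2h+\tfrac{\lambda}{2}(\partial_xh)^2+\sqrt{2\Gamma}\,\zeta\,,\qquad x\in\R\,,\label{KPZ}
\end{equation}
with $\Gamma,\lambda>0$ and a space-time white noise $\zeta$. It is a Langevin equation with $H=\frac12\int(\partial_xh)^2$ and a non-conservative force. Its NESS is the Wiener measure $\mu\propto\ee^{-H}$, and $\nu_0=\frac\lambda2(\partial_xh)^2$. The flow of $\nu_0$ is the inviscid Burgers equation, whose solutions form shocks and do not preserve $\mu$.

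We show that (\ref{FDT}) survives if the Lagrangian trajectories are allowed to be random. Let $h^\kappa$ be the stationary solution of (\ref{KPZ}) with $\Gamma$ replaced by $\kappa$. It has the same $\mu$ and $\nu_0$. As $\kappa\to0$ it converges to a process $\xi$ that is still random, the stationary KPZ fixed point \cite{MQR,DOV}. To a functional $O$ of the trajectory $\xi$, which may involve several times, we attach the frozen observable
\begin{equation}
O_s(h)=\E\big[\,O[\xi]\;\big|\;\xi_s=h\,\big]\,.\label{frozen}
\end{equation}
For a smooth deterministic flow this formula gives the solutions of (\ref{adv}) used in \cite{CFG}. Our first result is that the observables (\ref{frozen}) satisfy (\ref{FDT}) exactly, for every $\Gamma$ and all $s<t$.

Our second result goes beyond linear response. For a potential $V_s[\xi]$ of any strength carried by the frame, we prove
\begin{equation}
\big\langle f(h_T)\,\ee^{-W}\big\rangle=\frac{\E\big[f(\xi_T)\,\ee^{-V_T[\xi]}\big]}{\E\big[\ee^{-V_0[\xi]}\big]}\label{Jar0}
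\end{equation}
in the limit where the regularizations are removed. The left side refers to the perturbed KPZ equation. The work $W$ counts only the explicit time dependence of $V_s$, so the motion of the frame costs nothing.

The forces exerted by the frozen observables are measures in $x$. Our third result is that such roughness is unavoidable: a family of observables with square-integrable gradients satisfies (\ref{FDT}) only if it is constant. This gives a rigorous form to the obstruction of \cite{CG}.

Several ideas are borrowed. Flows made of random trajectories go back to Brenier \cite{Bre} and to spontaneous stochasticity in turbulent advection \cite{BGK}. For smooth finite-dimensional flows, equalities like (\ref{Jar0}) follow from \cite{Jar,CG}; see also \cite{HS,VJ}. Quastel and Sarkar \cite{QS} compared dynamics whose generators differ by a symmetric part in order to prove convergence to the fixed point. The treatment of the Burgers term in Wiener chaos follows \cite{GP2,GPP}. The classical FDT for stochastic field equations \cite{DH}, which concerns the response to an additive field, is a different statement from (\ref{FDT}).

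Closest to this work is the recent preprint \cite{Gen} on the generator of the KPZ fixed point. It defines Lagrangian flows for the inviscid equation with white-noise data. It proves that such a flow is unique under a condition of vanishing viscosity defect, or under a one-sided BV condition. We therefore claim no priority for viewing $\xi$ as the inviscid flow. We have seen only part of \cite{Gen}, and the integrated form of (\ref{FDT}) for one-time functionals may be implicit in its uniqueness argument. We know of no earlier version of the response theorem for multi-time functionals, of (\ref{Jar0}) for the KPZ equation, or of the third result.

Sec.~2 describes the NESS and states the results that we quote. Sec.~3 gives the transport equation for frozen observables at $\kappa>0$. The FDT is proved in Sec.~4, the Jarzynski equality in Sec.~5, and the absence of regular solutions in Sec.~6. Two technical proofs are left to the Appendices.

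\section{NESS of the KPZ equation}

\subsection{Gaussian calculus}

Heights are taken modulo constants, so that $h$ is identified with $u=\partial_xh$, a white noise under $\mu$. We write $(F,G)$ and $\|F\|$ for the scalar product and norm of $L^2(\mu)$. The Wiener chaos components of $F$ are $F^{(n)}=I_n(F_n)$, see \cite{Nua}. Put
\[
\nabla_x=\frac{\delta}{\delta u(x)}\,,\qquad D_x=\frac{\delta}{\delta h(x)}=-\partial_x\nabla_x\,.
\]
For fields $X(x;h)$ and $Y(x;h)$ we set $X\cdot Y=\int XY\,dx$, $|X|^2=X\cdot X$, $[X,Y]=\int X\cdot Y\,d\mu$ and $\|X\|^2=[X,X]$. The Dirichlet form is $\CE(F,G)=[DF,DG]$. Its domain $\CH$ has the norm $\|F\|_1^2=\|F\|^2+\CE(F,F)$. The elements of $\CH$ with a finite chaos expansion form the subspace $\CH_0$.

We also need gradients that are signed measures in $x$. They are defined by the integration by parts formula
\begin{equation}
[DF,\Phi k]=\big(F,\;u(k')\Phi-\partial_k\Phi\big)\,.\label{ibp}
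\end{equation}
Here $k\in C_c^\infty(\R)$, $\partial_k$ is the derivative in the direction $k$, and $\Phi$ is a polynomial in variables $u(\varphi)$ with $\varphi$ in Schwartz space. One has $F\in\CH$ exactly when (\ref{ibp}) holds with a square-integrable field $DF$.

Let $\CX=L^1(\mu;C_0(\R))$. Its dual consists of the random measures with essentially bounded total variation, and the products $\Phi k$ span a dense subspace of $\CX$. The Banach-Alaoglu theorem and (\ref{ibp}) give the following property.
\begin{itemize}
\item[(W)] Let $G_i\to G$ weakly in $L^2(\mu)$, and let each $DG_i$ have total variation at most $M$ almost surely. Then $G$ has a gradient with the same bound, and $[DG_i,X]\to[DG,X]$ for every $X\in\CX$.
\end{itemize}

The operator $\nu_0\cdot D$ will be represented by the antisymmetric form
\begin{equation}
a(G,F)=b(G,F)-b(F,G)\,,\qquad b(G,F)=\tfrac\lambda2\,[\nabla^2G,DF]\,,\label{form}
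\end{equation}
where $\nabla^2G$ is the field $\nabla_x\nabla_xG$ with coinciding points. The form $b$ pairs $G^{(n+1)}$ only with $F^{(n)}$, and
\begin{equation}
|b(G^{(n+1)},F^{(n)})|\le\tfrac\lambda2\,(n+1)^{3/4}\,\|G^{(n+1)}\|_1\,\|F^{(n)}\|_1\,.\label{graded}
\end{equation}
To see this, apply the trace inequality $\int|K(x,x)|^2dx\le2\|K\|\,\|\partial_1K\|$ to $K(x,y)=\nabla_x\nabla_yG^{(n+1)}$. For this kernel $\|K\|^2=n(n+1)\|G^{(n+1)}\|^2$ and $\|\partial_1K\|^2=n\|DG^{(n+1)}\|^2$. Thus $a$ is defined on $\CH\times\CH_0$.

\subsection{Stationary dynamics}

We use three known results about $h^\kappa$. Note that $h=h^\Gamma$.

\medskip\noindent\textbf{(A) The equation} \cite{GJ,GP1}. The Cole-Hopf solution $u=\partial_xh^\kappa$ is a stationary Markov process with marginal $\mu$. Its time reversal is the stationary solution with $-\lambda$ in place of $\lambda$. For a Schwartz function $\varphi$,
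\begin{equation}
u_t(\varphi)-u_s(\varphi)=\kappa\int_s^tu_r(\varphi'')\,dr+{\cal B}_{s,t}-\sqrt{2\kappa}\int_s^t\varphi'\cdot d\zeta_r\,.\label{energy}
\end{equation}
The nonlinear term satisfies
\begin{equation}
\E\Big|{\cal B}_{s,t}-\int_s^tB^\varepsilon(u_r)\,dr\Big|^2\le C\varepsilon(t-s)\,,\qquad
B^\varepsilon(u)=-\tfrac\lambda2\int\varphi'(x):\!u(e_x)^2\!:dx\,,\label{energy2}
\end{equation}
where $e_x=\varepsilon^{-1}1_{[x,x+\varepsilon]}$ and $C$ depends on $\varphi,\kappa,\lambda$.

\medskip\noindent\textbf{(B) The polymer} (\cite{AJRS}, Sec.~2 and Corollary 3.10). With $\gamma=\lambda/2\kappa$,
\[
\ee^{\gamma h^\kappa_t(y)}=\int\CZ(t,y|s,x)\,\ee^{\gamma h^\kappa_s(x)}dx\,,
\]
where $\CZ$ is the Green function of $\partial_tZ=\kappa\partial_x^2Z+\gamma\sqrt{2\kappa}\,Z\zeta$. The ratio of $\CZ$ to the heat kernel is positive and jointly continuous. Consider the suprema of this ratio and of its inverse over a bounded time interval and $|x|,|y|\le L$. They have all moments, growing at most polynomially in $L$.

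\medskip\noindent\textbf{(C) The inviscid limit} (\cite{Wu}, Theorem 1.8; see also \cite{QS,Vir}). For continuous initial data of at most linear growth, the recentered solution converges in law as $\kappa\to0$, locally uniformly in $t>s$ and $y$, to
\begin{equation}
\xi_t(y)=\max_x\Big(\xi_s(x)+2^{-1/2}{\cal L}(\sqrt2\lambda s,x;\sqrt2\lambda t,y)\Big)\,,\label{var}
\end{equation}
where ${\cal L}$ is the directed landscape. The limit $\kappa\to0$ is the usual 1:2:3 scaling limit, since $h^\kappa_t(x)$ has the law of $\epsilon h_{t/\epsilon^3}(x/\epsilon^2)$ with $\epsilon=\kappa/\Gamma$. We apply (C) to Brownian data at a time preceding all the times considered. Then the height increments of $h^\kappa$ at finitely many times converge jointly to those of a continuous stationary process $\xi$ with marginal $\mu$.

\medskip
The polymer density $p(s,x|t,y)=\CZ(t,y|s,x)\,\ee^{\gamma(h^\kappa_s(x)-h^\kappa_t(y))}$ is a probability density in $x$. Differentiating the linear equation for $Z$ gives the standard formulae
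\begin{equation}
\frac{\delta h^\kappa_t(y)}{\delta h^\kappa_s(x)}=p(s,x|t,y)\,,\qquad
\frac{\delta h^\kappa_t(y)}{\delta\zeta(s,x)}=\sqrt{2\kappa}\;p(s,x|t,y)\,,\label{deriv}
\end{equation}
the second of which is a Malliavin derivative. Its square integrability follows from the next estimate, proved in Appendix A.

\begin{lemma}\label{L1}
For fixed $\kappa,T,y$ there is an integrable random variable $\Theta$ such that, for $0<r\le T$ and all $x$,
\[
p(0,x|r,y)\le\Theta\,r^{-1/2}\,\ee^{-(x-y)^2/8\kappa r}\,.
\]
Almost surely, $r\mapsto p(0,\cdot\,|r,y)$ is continuous from $(0,T]$ to $C_0(\R)$.
\end{lemma}

Call $f$ \emph{local} if it is a bounded $C^1$ function, with bounded derivatives, of finitely many increments $h(y)-h(y')$. Local observables are dense in $L^2(\mu)$. Let $P_t$ be the semigroup of (\ref{KPZ}). For local $f$, (\ref{deriv}) and Lemma \ref{L1} show that $r\mapsto DP_rf$ is continuous from $(0,T]$ to $\CX$, with
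\begin{equation}
\|DP_rf\|_\CX\le Cr^{-1/2}\,.\label{smooth}
\end{equation}
The Clark-Ocone formula reads
\begin{equation}
f(h_t)=P_{t-s}f(h_s)+\sqrt{2\Gamma}\int_s^tDP_{t-r}f(h_r)\cdot d\zeta_r\,.\label{CO}
\end{equation}
By the It\^o isometry it extends to all $f\in L^2(\mu)$.

We define (\ref{KPZ}) with an additional force $\CF_s(x;h)$, for $|\CF|$ bounded, by the Girsanov density with integrand $\CF/\sqrt{2\Gamma}$. By (\ref{CO}), the change of $\langle f(h_t)\rangle$ to first order in $\CF$ is
\begin{equation}
\int^t[\CF_s,DP_{t-s}f]\,ds\,.\label{lin}
\end{equation}

\section{Observables frozen in the Lagrangian frame}

A \emph{label} is a functional of a trajectory of the form
\[
O[\xi]=g(Y_1,\dots,Y_m)\,,\qquad Y_j=\xi_{t_j}(y_j)-\xi_{t_j}(y'_j)\,,
\]
where the times $t_j$ are arbitrary and $g$ is bounded and $C^1$ with bounded derivatives. Set $M=2\sum_j\sup|\partial_jg|$. We define $O_s$ by (\ref{frozen}), and $O^\kappa_s$ by the same formula with $h^\kappa$ in place of $\xi$. Both are bounded and weakly continuous in $s$. Testing against local observables and using (C), we see that
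\begin{equation}
O^\kappa_s\to O_s\quad\text{weakly in }L^2(\mu)\text{ as }\kappa\to0\,.\label{weak}
\end{equation}

For $t_j>s$ put $\pi_j(s,x)=p(s,x|t_j,y_j)-p(s,x|t_j,y_j')$. For $t_j<s$ define $\pi_j$ in the same way from the reversed process. The future and the past contribute the fields
\[
w^\pm_s(x;h)=\E\Big[\sum_{j:\ \pm(t_j-s)>0}\partial_jg\;\pi_j(s,x)\;\Big|\;h^\kappa_s=h\Big]\,.
\]
Given $h^\kappa_s=h$, the future and the past are Cole-Hopf solutions started from $h$ with independent noises. Hence, by (\ref{deriv}),
\begin{equation}
DO^\kappa_s=w^+_s+w^-_s\,,\qquad\int\big(|w_s^+(x)|+|w^-_s(x)|\big)\,dx\le M\,.\label{TV}
\end{equation}
When $s=t_j$, the corresponding $\pi_j$ is replaced by $\delta_{y_j}-\delta_{y'_j}$. So $DO_s^\kappa$ has total variation at most $M$ for every $s$ and $\kappa$.

By (\ref{deriv}) again, $\sqrt{2\kappa}\,w^+_s$ is the conditional expectation of $\delta O/\delta\zeta(s,\cdot)$ given $h^\kappa_s$. The Clark-Ocone formula and Jensen's inequality, applied to the process and to its reversal, give
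\begin{equation}
2\kappa\int\|w^\pm_s\|^2\,ds\le\sup|g|^2\,.\label{en}
\end{equation}
In particular $O^\kappa\in L^2_{\rm loc}(ds;\CH)$. The following version of the advection equation is proved in Appendix B.

\begin{lemma}\label{L2}
For $\kappa>0$ and $\Phi\in\CH_0$, the function $(O_s^\kappa,\Phi)$ is absolutely continuous in $s$, and
\begin{equation}
\frac d{ds}(O^\kappa_s,\Phi)=a(O^\kappa_s,\Phi)+\kappa\,[w^+_s-w^-_s,D\Phi]\,.\label{transport}
\end{equation}
\end{lemma}

From now on $F_s=P_{t-s}f$ with $f$ local. Taking $\kappa=\Gamma$ and the label $f(h_t)$ gives, for $s<t$,
\begin{equation}
\frac d{ds}(F_s,\Phi)=a(F_s,\Phi)+\Gamma\,\CE(F_s,\Phi)\,.\label{back}
\end{equation}
This is the modified FDT of \cite{CFG} in the laboratory frame, with $a(F_s,\Phi)$ as the extra term. That term disappears when $F_s$ is paired with an advected observable.

\begin{lemma}\label{L3}
Let $v\in L^2([s_0,t];\CH)$ be weakly continuous in $L^2(\mu)$. Suppose that
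\[
\frac d{ds}(v_s,\Phi)=a(v_s,\Phi)+\ell_s(\Phi)\quad\text{for all }\Phi\in\CH_0\,,
\]
where $\ell\in L^2([s_0,t];\CH^*)$. Then, for $s_0\le s_1\le s_2\le t$,
\[
(v_{s_2},F_{s_2})-(v_{s_1},F_{s_1})=\int_{s_1}^{s_2}\big(\Gamma\,\CE(v_s,F_s)+\ell_s(F_s)\big)\,ds\,.
\]
\end{lemma}

\begin{proof}
By (\ref{graded}), $v^{(n)}$ and $F^{(n)}$ have time derivatives in $L^2(ds;\CH^*)$. The product rule of \cite{LM} therefore applies in each chaos:
\[
\frac d{ds}(v^{(n)},F^{(n)})=\tau_n-\tau_{n-1}+\Gamma\,\CE(v^{(n)},F^{(n)})+\ell(F^{(n)})\,,
\]
where $\tau_n=b(v^{(n+1)},F^{(n)})+b(F^{(n+1)},v^{(n)})$ and $\tau_{-1}=0$. Summing up to order $n$ leaves only $\tau_n$. By (\ref{graded}), $\sum_n(n+1)^{-3/4}\int|\tau_n|\,ds$ is finite. Since $\sum_n(n+1)^{-3/4}$ diverges, $\int|\tau_n|\,ds$ tends to zero along a subsequence. Passing to the limit along it gives the claim.
\end{proof}

\section{Fluctuation-dissipation theorem}

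The perturbation $H\mapsto H-c_sO_s$ adds the force $c_s\Gamma DO_s$ to (\ref{KPZ}). This force is a measure, so we smear it in $x$ with a box kernel of width $\delta$. We let $R_L(t,s)$ be the limit, as $\delta\to0$, of the response $\delta\langle f(h_t)\rangle/\delta c_s$ at $c=0$. The correlation function in the unperturbed NESS is
\[
C_L(t,s)=\big\langle f(h_t)\,O_s(h_s)\big\rangle=(O_s,P_{t-s}f)\,.
\]
The measured observable $f$ is used only at time $t$, so we need not advect it.

\begin{theorem}\label{T1}
Let $O$ be a label and $f$ a local observable. For every $s$, the gradient $DO_s$ is a signed measure of total variation at most $M$. The response exists, is continuous in $s<t$, and satisfies
\begin{equation}
R_L(t,s)=\Gamma\,[DO_s,DP_{t-s}f]=\partial_sC_L(t,s)\qquad\text{for all }s<t\,.\label{main}
\end{equation}
\end{theorem}

\subsection{Interpretation in terms of geodesics}

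For $t_j>s$, let $X_j$ and $X_j'$ be the maximizers in (\ref{var}) for the endpoints $(t_j,y_j)$ and $(t_j,y'_j)$. For $t_j<s$ use the reversed process, for which (A) and (C) give the same formula with $-\xi$ in place of $\xi$. For $t_j=s$ take $y_j$ and $y_j'$. The maximizers are almost surely unique, because $\xi_s$ is Brownian and independent of the landscape (\cite{KP}, Lemma 2.6). Differentiating (\ref{var}) gives
\[
DO_s(dx;h)=\E\Big[\sum_j\partial_jg\;\big(\delta_{X_j}-\delta_{X_j'}\big)(dx)\;\Big|\;\xi_s=h\Big]\,.
\]
A frozen observable thus pushes the interface at the points where the geodesics of the frame meet it. The middle term of (\ref{main}) is a sum of polymer densities of the physical process evaluated at those points. The geodesics and the polymers share the profile at time $s$ and are otherwise independent.

\subsection{Direct derivation}

The bound on $DO_s$ follows from (\ref{TV}), (\ref{weak}) and (W). The smeared force therefore has $L^2(dx)$ norm at most $|c_s|\Gamma M\delta^{-1/2}$, and (\ref{lin}) applies. Move the smearing onto $DF_s$. Since $DF_s\in\CX$, its smeared versions converge to it in $\CX$. This proves the first equality in (\ref{main}).

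The map $s\mapsto DO_s$ is weak-$*$ continuous by (W), and $s\mapsto DF_s$ is continuous in $\CX$ for $s<t$. Hence $R_L$ is continuous.

Lemmas \ref{L2} and \ref{L3} give, for $s_1\le s_2\le t$,
\[
(O^\kappa_{s_2},F_{s_2})-(O^\kappa_{s_1},F_{s_1})=\int_{s_1}^{s_2}\Big(\Gamma\,[DO^\kappa_s,DF_s]+\kappa\,[w^+_s-w^-_s,DF_s]\Big)ds\,.
\]
By (\ref{TV}) and (\ref{smooth}), both brackets are bounded by $CM(t-s)^{-1/2}$, with $C$ independent of $\kappa$. The second term therefore vanishes as $\kappa\to0$. The first converges for each $s<t$ by (W), and the left side converges by (\ref{weak}). Dominated convergence yields
\begin{equation}
C_L(t,s_2)-C_L(t,s_1)=\int_{s_1}^{s_2}R_L(t,s)\,ds\,.\label{intFDT}
\end{equation}
Since $R_L$ is continuous, Theorem \ref{T1} follows. \hfill$\square$

\section{Jarzynski equality in the Lagrangian frame}

Let $V_s=g(s;Y_1,\dots,Y_m)$, $0\le s\le T$, be a protocol of labels. We assume that $g$, $\partial_sg$ and their first derivatives in $Y$ are bounded and continuous. No smallness is assumed. In the frame regularized by $\kappa$, define the effective potential $U_s$ and the rate of work $q_s$ by
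\begin{align*}
v_s(h)=\ee^{-U_s(h)}&=\E\big[\ee^{-V_s[h^\kappa]}\;\big|\;h^\kappa_s=h\big]\,,\\
q_s(h)\,v_s(h)&=\E\big[\partial_sV_s[h^\kappa]\;\ee^{-V_s[h^\kappa]}\;\big|\;h^\kappa_s=h\big]\,.
\end{align*}
For a deterministic flow, $U_s$ and $q_s$ would be the frozen observables attached to $V_s$ and $\partial_sV_s$.

We run the KPZ equation with the Hamiltonian $H+U_s$, keeping $\Gamma$ fixed. The initial state is $v_0\mu/Z_0^\kappa$, where $Z^\kappa_s=\E[\ee^{-V_s[h^\kappa]}]$. The added force is $-\Gamma DU_s=\Gamma Dv_s/v_s$. We cut it off by setting it to zero where its $L^2(dx)$ norm exceeds $\Lambda$, and we call the result $\CF$. The work is $W=\int_0^Tq_s(h_s)\,ds$, and averages in this process are written $\langle\,\cdot\,\rangle_{\kappa,\Lambda}$.

\begin{theorem}\label{T2}
For $\kappa\le1$ and every bounded measurable $f$,
\begin{equation}
\limsup_{\Lambda\to\infty}\bigg|\big\langle f(h_T)\,\ee^{-W}\big\rangle_{\kappa,\Lambda}-\frac{\E\big[f(h^\kappa_T)\,\ee^{-V_T[h^\kappa]}\big]}{Z_0^\kappa}\bigg|\le C\sqrt\kappa\,\sup|f|\,,\label{Jar}
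\end{equation}
where $C$ depends only on $\Gamma$, $T$, $\sup|V|$ and $\sup|\partial_sV|$. For local $f$, equality (\ref{Jar0}) therefore holds in the limit $\Lambda\to\infty$ followed by $\kappa\to0$.
\end{theorem}

For $f=1$ this is the Jarzynski equality $\langle\ee^{-W}\rangle=Z_T/Z_0$, with $Z_s=\E[\ee^{-V_s[\xi]}]$. If $V$ does not depend on $s$, then $W=0$. The theorem then says that a Gibbs state of the frame is preserved by the perturbed dynamics, as it would be in equilibrium.

The last assertion of the theorem follows from (\ref{Jar}) and (C). To prove (\ref{Jar}), take $\sup|f|\le1$ and write $\|X\|_T^2=\int_0^T\|X_s\|^2ds$. The function $v$ is bounded above and away from zero, and $q$ is bounded. These bounds do not depend on $\kappa$.

\subsection{A linear representation of the Gibbs state}

Write $\ee^{-V_s}=\ee^{-V_0}+\int_0^s\partial_r\ee^{-V_r}dr$ and apply Lemma \ref{L2} to each of these labels. By Fubini's theorem,
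\[
\frac d{ds}(v_s,\Phi)=a(v_s,\Phi)+[j_s,D\Phi]-(q_sv_s,\Phi)\,,\qquad j_s=\kappa(w^+_s-w^-_s)\,,
\]
where $w^\pm_s$ are computed for the label $\ee^{-V_s}$. The same decomposition, (\ref{en}) and Minkowski's inequality give
\begin{equation}
\|j\|_T\le C\sqrt\kappa\,,\qquad\|Dv\|_T<\infty\,.\label{small}
\end{equation}
Put $J=\Gamma Dv+j$. Along the \emph{unperturbed} stationary process, define
\[
N_t=v_0(h_0)+\frac1{\sqrt{2\Gamma}}\int_0^tJ_s(h_s)\cdot d\zeta_s-\int_0^t(q_sv_s)(h_s)\,ds\,.
\]
For a local observable $\phi$, Lemma \ref{L3} gives
\[
(v_t,\phi)=(v_0,P_t\phi)+\int_0^t\Big([J_s,DP_{t-s}\phi]-(q_sv_s,P_{t-s}\phi)\Big)ds\,.
\]
By (\ref{CO}), the right side equals $\E[N_t\,\phi(h_t)]$. Hence
\begin{equation}
\E[N_t\,|\,h_t]=v_t(h_t)\,.\label{proj}
\end{equation}

\subsection{The perturbed backward equation}

For $\sigma\in L^2([0,T];L^2(\mu))$ let $\psi_s=P_{T-s}f+\int_s^TP_{r-s}\sigma_r\,dr$. By (\ref{CO}) and the stochastic Fubini theorem, $\psi\in L^2([0,T];\CH)$ and
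\begin{equation}
d\psi_s(h_s)=-\sigma_s(h_s)\,ds+\sqrt{2\Gamma}\,K_s(h_s)\cdot d\zeta_s\,,\qquad K=D\psi\,.\label{bsde}
\end{equation}
When $f=0$, It\^o's formula for $\ee^{\alpha s}\psi_s^2$ gives
\[
\int_0^T\ee^{\alpha s}\Big(\frac\alpha2\|\psi_s\|^2+2\Gamma\|K_s\|^2\Big)ds\le\frac2\alpha\int_0^T\ee^{\alpha s}\|\sigma_s\|^2ds\,.
\]
As $|\CF|$ and $q$ are bounded, the map $\sigma\mapsto\CF\cdot K-q\psi$ is a contraction in this weighted norm for large $\alpha$. We take for $\sigma$ its fixed point.

The Girsanov density of $\CF$ has all positive and negative moments. Under the perturbed law, $\psi_s(h_s)\exp(-\int_0^sq)$ is then a martingale with terminal value $f(h_T)\ee^{-W}$. It follows that
\begin{equation}
|\psi|\le\ee^{T\sup|q|}\,,\qquad\big\langle f(h_T)\,\ee^{-W}\big\rangle_{\kappa,\Lambda}=(v_0,\psi_0)/Z_0^\kappa\,.\label{FK}
\end{equation}
Because this martingale is bounded, $\int_0^T|K_s(h_s)|^2ds$ has all moments under the perturbed law. It then has all moments under the unperturbed law as well.

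\subsection{Comparison}

Apply It\^o's formula to $N\psi$ and to $N\psi^2$ along the unperturbed process. We have $\E\sup_sN_s^2<\infty$, so by the preceding moment bounds the stochastic integrals have mean zero and the drift terms are integrable. Every factor multiplying $N_s$ is a function of $h_s$, so (\ref{proj}) allows us to replace $N_s$ by $v_s$. With $\Delta=J-v\CF$ we obtain
\begin{align*}
(v_T,f)-(v_0,\psi_0)&=\int_0^T[\Delta,K]\,ds\,,\\
(v_T,f^2)-(v_0,\psi_0^2)&=\int_0^T\Big(2\Gamma\,[vK,K]+2\,[\Delta,\psi K]+(qv,\psi^2)\Big)ds\,.
\end{align*}
The second line gives $\|K\|_T^2\le C+C\|\Delta\|_T\|K\|_T$, with $C$ independent of $\kappa$ and $\Lambda$. The first line then gives
\[
|(v_T,f)-(v_0,\psi_0)|\le C\,\|\Delta\|_T\,(1+\|\Delta\|_T)\,.
\]
Finally, $\Delta-j$ equals $\Gamma Dv$ where the force was cut off and vanishes elsewhere. By (\ref{small}), $\|\Delta\|_T\to\|j\|_T\le C\sqrt\kappa$ as $\Lambda\to\infty$. Together with (\ref{FK}), this proves (\ref{Jar}). \hfill$\square$

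\section{Absence of regular frames}

One may ask whether some other frame, deterministic or random, restores the FDT with less singular forces. The answer is no.

\begin{theorem}\label{T3}
Let $v_s\in L^2(\mu)$, $0\le s\le T$, satisfy $\int_0^T\|v_s\|_1^2\,ds<\infty$. Suppose that the integrated FDT
\begin{equation}
(v_t,f)-(v_0,P_tf)=\Gamma\int_0^t\CE(v_s,P_{t-s}f)\,ds\label{hyp}
\end{equation}
holds for all $t\le T$ and all local $f$. Then $v_s(h)$ is a constant.
\end{theorem}

Comparing with (\ref{intFDT}), we see that $\int\|DO_s\|^2ds=\infty$ on every time interval on which a frozen observable is not constant.

\subsection{From the FDT to the advection equation}

Consider the problem
\[
\frac d{ds}(\tilde v,\Phi)=a(\tilde v,\Phi)-\Gamma\,\CE(\tilde v-v,\Phi)\,,\qquad\tilde v_0=v_0\,.
\]
We solve it by Galerkin approximation, in increasing finite-dimensional subspaces of $\CH_0$ whose union is dense in each chaos of $\CH$. As $a$ is antisymmetric, the approximations obey
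\[
\frac d{ds}\|\tilde v\|^2+\Gamma\|D\tilde v\|^2\le\Gamma\|Dv\|^2\,.
\]
By (\ref{graded}), a weak limit is a weakly continuous solution in $L^2([0,T];\CH)$, for all $\Phi\in\CH_0$. Lemma \ref{L3} shows that $(\tilde v_t,f)-(v_0,P_tf)$ equals the right side of (\ref{hyp}). Thus $\tilde v_t=v_t$ for every $t$, and
\[
\frac d{ds}(v_s,\Phi)=a(v_s,\Phi)\,.
\]
Consequently each time integral $G=\int_s^{s'}v_r\,dr\in\CH$ satisfies
\begin{equation}
|a(G,\Phi)|\le C\|\Phi\|\qquad\text{for all }\Phi\in\CH_0\,.\label{L2bound}
\end{equation}

\subsection{Testing at small scales}

Fix $n\ge1$, a symmetric $\Psi\in C^\infty_c(\R^{n-1})$, and $\chi,\eta\in C_c^\infty(\R)$ with $\eta$ even and $\eta(0)=1$. Let $\Phi_\omega$ be the element of the chaos of order $n+1$ whose kernel is the symmetrization of
\[
\chi\Big(\frac{x_1+x_2}2\Big)\,\eta\big(\omega(x_1-x_2)\big)\,\Psi(x_3,\dots,x_{n+1})\,.
\]
As $\omega\to\infty$, this kernel has $L^2$ norm $O(\omega^{-1/2})$ and $H^1$ norm $O(\omega^{1/2})$. It therefore tends weakly to zero in $H^{1/2}(\R^{n+1})$. By (\ref{L2bound}),
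\begin{equation}
a(G,\Phi_\omega)=b(G^{(n+2)},\Phi_\omega)-b(\Phi_\omega,G^{(n)})\longrightarrow0\,.\label{two}
\end{equation}

The first term pairs the trace $G_{n+2}(x,x,\cdot)$ with a first derivative of the kernel of $\Phi_\omega$. The trace of an $H^1$ function on a hyperplane lies in $H^{1/2}$, while that derivative tends weakly to zero in $H^{-1/2}$. So the first term tends to zero.

The second term involves $\nabla^2\Phi_\omega$. When both derivatives act on the two variables of $\eta$, they produce $2\chi(x)I_{n-1}(\Psi)$. Every other contribution has a bounded kernel supported on a set of measure $O(1/\omega)$, and so tends to zero in $L^2$. Thus (\ref{two}) gives
\[
\lambda\,\big[\chi\,I_{n-1}(\Psi),\,DG^{(n)}\big]=0\,.
\]
Since $\chi$ and $\Psi$ are arbitrary, $\partial_1G_n=0$. As $G_n\in L^2(\R^n)$, it follows that $G_n=0$ for all $n\ge1$. Every time integral of $v$ is therefore independent of $h$, and by weak continuity so is every $v_s$. Taking $f=1$ in (\ref{hyp}) shows that the value does not depend on $s$. \hfill$\square$

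\section{Conclusions}

The Lagrangian-frame FDT of \cite{CFG} holds for the KPZ steady state, although the mean local velocity has no classical flow there. The frame is made of the trajectories of the KPZ fixed point. In it, both the linear relation (\ref{main}) and the Jarzynski equality (\ref{Jar0}) have their equilibrium form. The frozen observables exert measure-valued forces, and Theorem \ref{T3} rules out square-integrable ones.

The perturbed dynamics was defined through regularized forces, and the relations were proved as the regularizations are removed. We have not constructed a process driven by the limiting force itself. Nor have we treated the other infinite-dimensional example of \cite{CG}, the boundary-driven zero-range process.

\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

\section{}

We prove Lemma \ref{L1}. Let $\rho_r$ be the heat kernel of $\kappa\partial_x^2$, let $\hat\CZ_r(x)=\CZ(r,y|0,x)/\rho_r(y-x)$, and normalize $h^\kappa_0(0)=0$. Put
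\[
\Xi=\sup_{0<r\le T,\;x\in\R}\ \ee^{-c|x|}\,\big(\hat\CZ_r(x)+\hat\CZ_r(x)^{-1}\big)\,\ee^{|\gamma h^\kappa_0(x)|}\,.
\]
Restrict the supremum to $n\le|x|\le n+1$. By (B), the middle factor then has a second moment growing polynomially in $n$. The last factor is independent of it, and its second moment grows at most exponentially. Summing over $n$ gives $\E\,\Xi^2<\infty$ for $c$ large enough. By the definition of $p$,
\[
p(0,x|r,y)\le\Xi^2\,\frac{\rho_r(y-x)\,\ee^{c|x|}}{\int\rho_r(y-z)\,\ee^{-c|z|}dz}\,.
\]
The denominator is bounded below for $r\le T$, and $c|x-y|-(x-y)^2/8\kappa r\le2c^2\kappa T$. This gives the estimate, with $\Theta$ a multiple of $\Xi^2$. Continuity in $C_0(\R)$ follows from the joint continuity of $\hat\CZ$ and the same Gaussian domination.

\section{}

We prove Lemma \ref{L2}. Start with the Wick exponential
\[
\Phi=\ee^{i\theta u(\varphi)+\theta^2\|\varphi\|^2/2}=\sum_n\frac{(i\theta)^n}{n!}\,I_n(\varphi^{\otimes n})\,,\qquad\theta\in\R\,.
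\]
It is a function $\Psi(X)$ of $X=u(\varphi)$, bounded together with all its derivatives. Put
\[
S\Phi=\Psi'(X)\,u(\varphi'')+\|\varphi'\|^2\,\Psi''(X)\,,\qquad A^\varepsilon\Phi=\Psi'(X)\,B^\varepsilon(u)\,.
\]
Gaussian integration by parts gives $(G,S\Phi)=-\CE(G,\Phi)$ for $G\in\CH$.

\medskip\noindent\emph{It\^o's formula.} We claim that, with the limit taken in $L^1$,
\begin{equation}
\Phi(u_{s_2})-\Phi(u_{s_1})=\lim_{\varepsilon\to0}\int_{s_1}^{s_2}(\kappa S\Phi+A^\varepsilon\Phi)(u_r)\,dr+\sqrt{2\kappa}\int_{s_1}^{s_2}D\Phi(u_r)\cdot d\zeta_r\,.\label{ito}
\end{equation}
On an interval $[s,s+\delta]$, let $X_r=u_r(\varphi)$ and
\[
X^\varepsilon_r=X_r-{\cal B}_{s,r}+\int_s^rB^\varepsilon(u_{r'})\,dr'\,.
\]
By (\ref{energy}), $X^\varepsilon$ is a semimartingale. By (\ref{energy2}), $X^\varepsilon_r-X_r$ has $L^2$ norm at most $C\sqrt{\varepsilon\delta}$. Wick's formula gives $\|B^\varepsilon\|\le C\varepsilon^{-1/2}$.

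Apply It\^o's formula to $\Psi(X^\varepsilon)$, and then replace $X^\varepsilon$ by $X$ inside $\Psi$ and its derivatives. The term containing $B^\varepsilon$ changes by at most $C\delta^{3/2}$ in $L^1$. The other terms change by $O(\sqrt\varepsilon)$. Summing over a partition of $[s_1,s_2]$ of mesh $\delta$, we find that the upper limit of the error in (\ref{ito}) is at most $C\delta^{1/2}$. This error does not depend on the partition, which proves (\ref{ito}).

\medskip\noindent\emph{The Burgers term.} Let $G\in\CH$ lie in the chaos of order $m$, and write $\nabla_e=\int e_x(y)\nabla_y\,dy$. Two Gaussian integrations by parts give
\[
(G,A^\varepsilon\Phi)=\frac\lambda2\int\E\Big[\nabla_e^2G\;D_x\Phi+2\,\nabla_eG\;\nabla_eD_x\Phi+G\;\nabla^2_eD_x\Phi\Big]dx\,.
\]
Here $D_x\Phi=-i\theta\varphi'(x)\Phi$, and $\nabla_e$ multiplies $\Phi$ by $i\theta\int e_x\varphi$. As $\varepsilon\to0$, the three terms behave as follows.
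\begin{itemize}
\item The field $\nabla_e^2G$ is an average of translated traces of an $H^1$ kernel. It converges to $\nabla^2G$ in $L^2$, and the first term tends to $b(G,\Phi)$.
\item We have $2\nabla_eD_x\Phi\to-\partial_x(\nabla^2\Phi)$. After an integration by parts in $x$, the second term tends to $-b(\Phi,G)$.
\item The third term tends to a multiple of $\int\varphi^2\varphi'=0$.
\end{itemize}
The chaos components of $\Phi$ have norms at most $C^n/\sqrt{n!}$. With the trace inequality, this bounds each term by $C^m\|G\|_1/\sqrt{m!}$, uniformly in $\varepsilon$. We may therefore sum over $m$. For every $G\in\CH$ we obtain $|(G,A^\varepsilon\Phi)|\le C\|G\|_1$ and
\[
(G,A^\varepsilon\Phi)\longrightarrow a(G,\Phi):=\sum_n\frac{(i\theta)^n}{n!}\,a\big(G,I_n(\varphi^{\otimes n})\big)\,.
\]

\medskip\noindent\emph{Conclusion.} Multiply (\ref{ito}) by the bounded variable $O[h^\kappa]$ and take expectations. By (\ref{deriv}) and the duality between the It\^o integral and the Malliavin derivative, the stochastic integral contributes $2\kappa\int[w^+_r,D\Phi]\,dr$. The term with $S\Phi$ contributes $-\kappa\int[w^+_r+w^-_r,D\Phi]\,dr$. The remaining term converges to $\int a(O^\kappa_r,\Phi)\,dr$ by dominated convergence. This is (\ref{transport}), in integrated form, for Wick exponentials.

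Both sides are entire functions of $\theta$, so the identity holds for each $I_n(\varphi^{\otimes n})$. These elements span a dense subspace of the $n$-th chaos of $\CH$. By (\ref{graded}) and (\ref{en}), the identity extends to all $\Phi\in\CH_0$.

\begin{thebibliography}{99}
\bibitem{Kubo} R. Kubo, Rep. Prog. Phys. \textbf{29} (1966) 255.
\bibitem{BMW} M. Baiesi, C. Maes, B. Wynants, Phys. Rev. Lett. \textbf{103} (2009) 010602.
\bibitem{PJP} J. Prost, J.-F. Joanny, J. M. R. Parrondo, Phys. Rev. Lett. \textbf{103} (2009) 090601.
\bibitem{SeSp} U. Seifert, T. Speck, EPL \textbf{89} (2010) 10007.
\bibitem{CFG} R. Chetrite, G. Falkovich, K. Gaw\c{e}dzki, \emph{Fluctuation relations in simple examples of non-equilibrium steady states}, arXiv:0806.1875.
\bibitem{SpSe} T. Speck, U. Seifert, Europhys. Lett. \textbf{74} (2006) 391.
\bibitem{CG} R. Chetrite, K. Gaw\c{e}dzki, \emph{Eulerian and Lagrangian pictures of non-equilibrium diffusions}, arXiv:0905.4667.
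\bibitem{KPZ} M. Kardar, G. Parisi, Y.-C. Zhang, Phys. Rev. Lett. \textbf{56} (1986) 889.
\bibitem{MQR} K. Matetski, J. Quastel, D. Remenik, Acta Math. \textbf{227} (2021) 115.
\bibitem{DOV} D. Dauvergne, J. Ortmann, B. Vir\'ag, Acta Math. \textbf{229} (2022) 201.
\bibitem{Bre} Y. Brenier, J. Amer. Math. Soc. \textbf{2} (1989) 225.
\bibitem{BGK} D. Bernard, K. Gaw\c{e}dzki, A. Kupiainen, J. Stat. Phys. \textbf{90} (1998) 519.
\bibitem{Jar} C. Jarzynski, Phys. Rev. Lett. \textbf{78} (1997) 2690.
\bibitem{HS} T. Hatano, S. Sasa, Phys. Rev. Lett. \textbf{86} (2001) 3463.
\bibitem{VJ} S. Vaikuntanathan, C. Jarzynski, Phys. Rev. Lett. \textbf{100} (2008) 190601.
\bibitem{QS} J. Quastel, S. Sarkar, J. Amer. Math. Soc. \textbf{36} (2023) 251.
\bibitem{GP2} M. Gubinelli, N. Perkowski, \emph{The infinitesimal generator of the stochastic Burgers equation}, arXiv:1810.12014.
\bibitem{GPP} L. Gr\"afner, N. Perkowski, S. Popat, \emph{Energy solutions of singular SPDEs on Hilbert spaces with applications to domains with boundary conditions}, preprint (2024).
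\bibitem{DH} U. Deker, F. Haake, Phys. Rev. A \textbf{11} (1975) 2043.
\bibitem{Gen} \emph{The infinitesimal generator of the KPZ fixed point}, arXiv:2612.39570; see Sec.~5.3 and Theorem 5.9.
\bibitem{Nua} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, Springer, 2006.
\bibitem{GJ} P. Gon\c{c}alves, M. Jara, Arch. Ration. Mech. Anal. \textbf{212} (2014) 597.
\bibitem{GP1} M. Gubinelli, N. Perkowski, \emph{Energy solutions of KPZ are unique}, arXiv:1508.07764.
\bibitem{AJRS} T. Alberts, C. Janjigian, F. Rassoul-Agha, T. Sepp\"al\"ainen, \emph{The Green's function of the parabolic Anderson model and the continuum directed polymer}, arXiv:2208.11255.
\bibitem{Wu} X. Wu, \emph{The KPZ equation and the directed landscape}, arXiv:2301.00547.
\bibitem{Vir} B. Vir\'ag, \emph{The heat and the landscape I}, arXiv:2008.07241.
\bibitem{LM} J.-L. Lions, E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I}, Springer, 1972.
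\bibitem{KP} J. Kim, D. Pollard, Ann. Statist. \textbf{18} (1990) 191.
\end{thebibliography}

\end{document}
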